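# The Approximability of Budget Optimization in Search-Based Advertising Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

An advertiser in a search auction bids on keywords in order to collect as many clicks as her budget allows. Feldman, Muthukrishnan, Pál and Stein showed that a *uniform* strategy, which bids equally on all keywords, collects a $1-1/e$ fraction of the optimum, and that this is tight for uniform strategies. We determine what arbitrary efficient algorithms can achieve. If every query has at most $p$ ad positions and matches at most $d$ keywords, then unless P = NP the best ratio attainable in polynomial time is
$$1-\frac1e+\Theta\Big(\frac1p+\frac1{d^{2/3}}\Big).$$
Thus $1-1/e$ can be beaten when either parameter is bounded, and beating it in general is NP-hard. We also show that on unrestricted keyword graphs, uniform bidding is an optimal polynomial-time algorithm for *every* class of query auctions. This settles the approximability of the problem with weighted clicks as well.

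## 1 Introduction

Search engines run an auction for each user query, but advertisers place their bids on keywords. One keyword matches many queries, so a bid that is raised to win an expensive query also raises the price paid on the cheap ones. An advertiser can ignore this interaction and bid the same amount everywhere, or she can try to exploit it. This paper asks how much she can gain by trying, if she is limited to efficient computation.

**1.1 The Budget Optimization Problem.** We use the model of Feldman, Muthukrishnan, Pál and Stein [8]. The input is a bipartite graph of keywords and queries, a generalized second price (GSP) auction for each query, and a budget. A query receives the largest bid among its keywords. The goal is a distribution over keyword bids that maximizes expected clicks while keeping the expected cost within budget.

The main theorem of [8] is that uniform strategies are $(1-1/e)$-optimal and no better. Its tight example is a matching, on which the problem can be solved exactly, so it does not limit other algorithms. The same paper proves that the problem is strongly NP-hard, and that a generalization with weighted clicks is hard to approximate beyond $1-1/e$. Even-Dar et al. [5] prove APX-hardness for a related budgeted problem in which queries have values. Later work treats stochastic inputs [15], multiplicative bids [3] and auto-bidding [1]. We know of no earlier algorithm that beats $1-1/e$ for bounded $p$ or $d$, and of no matching hardness result for the unweighted problem.

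**1.2 Our Main Results and Technical Overview.** Let $\rho=1-1/e$ and $\kappa=\frac2e\big(\frac2{\sqrt e}-1\big)=0.1567\ldots$. We show:

- A deterministic polynomial-time algorithm has ratio $\rho+\Omega(1/p+d^{-2/3})$ (Theorem 2). It randomizes between two bid vectors, each of which uses at most two distinct bids.

- It is NP-hard to achieve $\rho+\epsilon$ in general, for any $\epsilon>0$. For fixed $p$ and $d$, it is NP-hard to exceed $\rho+O(1/p+d^{-2/3})$ (Theorem 8).

- Restrict the query auctions to any class, and leave the graph arbitrary. The best polynomial-time ratio is then exactly the worst-case ratio between uniform bidding and bidding separately on each query (Theorem 9). With $p$ positions this ratio is $\rho+\kappa/p+O(p^{-3/2})$ (Theorem 10). With click weights in $[1,R]$ and $R\ge2$ it is exactly $1/R$ (Theorem 11).

The hardness bound in terms of $d$ uses the recently announced proof of the Unique Games Conjecture [17]. All other hardness results use only the classical hardness of Label Cover.

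The algorithm starts from a uniform bid and raises it slightly on keywords chosen by a linear program. If uniform bidding is only $(\rho+\epsilon)$-optimal, the LP's bids must typically be within about $\sqrt\epsilon$ of the prices they pay. A raise of order $\sqrt\epsilon$ then wins many new clicks, while the fraction of old clicks that it makes dearer is at most a small constant plus $O(d\epsilon^{3/2})$. This is where the exponent $2/3$ comes from. For hardness, we construct graphs on which one cannot tell whether several groups of queries can be controlled independently or all behave like a single group.

Several ingredients have precedents. Our LP and its independent rounding resemble those of [5]. The bid density $1/(1-b)$ is a Lagrangian form of the distribution in [8], and is familiar from first-price auctions [19]. For two groups, our gap problem is essentially agnostic learning of disjunctions, whose hardness is due to Feldman [7]. Distributions with matching moments were used for that problem by Feldman, Guruswami, Raghavendra and Wu [9]. Our soundness analysis follows the invariance method of [14] and the decoding of [12]. Hardness results showing that a single price is nearly optimal appear in envy-free pricing [4, 6].

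## 2 Modeling the Auction

**2.1 Landscapes.** A query $q$ has at most $p$ positions. Each has a price per click and a click-through rate (ctr), and neither decreases as we move up the page. A bid $b\ge0$ wins the highest position whose price is at most $b$. We write $c_q(b)$ and $\mathrm{price}_q(b)$ for the ctr and price of that position, with both equal to zero if there is none. We set $\mathrm{cost}_q(b)=c_q(b)\,\mathrm{price}_q(b)$.

These functions form the *landscape* of $q$. They are non-decreasing, we have $\mathrm{price}_q(b)\le b$, and they are constant on $[\mathrm{price}_q(b),b]$. All input data are rational.

**2.2 Strategies.** Query $q$ matches a set $N(q)$ of keywords, with $1\le|N(q)|\le d$. A bid vector $\mathbf a$ places the *effective bid* $\max_{k\in N(q)}\mathbf a_k$ on $q$. A *strategy* is a distribution over bid vectors. Its *traffic* is its expected total number of clicks, and its *spend* is its expected total cost. It is *uniform* if each of its vectors is constant.

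BUDGET OPTIMIZATION asks for the maximum traffic, OPT, at spend at most a given $U>0$. Let UNI be the optimum over uniform strategies. Let IND be the optimum when every query has a private keyword. Then $\mathrm{UNI}\le\mathrm{OPT}\le\mathrm{IND}$.

Let $\mathcal I$ consist of $0$ and all position prices. Rounding bids down to $\mathcal I$ changes neither traffic nor spend.

**2.3 Profit.** Let $\mathcal F$ be a finite set of strategies that includes bidding zero. The best mixture of $\mathcal F$ within budget uses at most two of its members. By LP duality its traffic is
$$\inf_{\lambda>0}\Big(\lambda U+\max_{\mathcal A\in\mathcal F}\big(\mathrm{traffic}(\mathcal A)-\lambda\,\mathrm{spend}(\mathcal A)\big)\Big).\tag{1}$$
Changing the unit of money turns any given $\lambda$ into $1$. We call traffic minus spend the *profit*.

## 3 Two-Level Bidding Strategies

Our linear program has a probability distribution $x_k$ on $\mathcal I$ for each keyword, and a distribution $y_q$ on $\mathcal I$ for each query. It maximizes $\sum_q\mathbb E_{T\sim y_q}c_q(T)$ subject to $\sum_q\mathbb E_{T\sim y_q}\mathrm{cost}_q(T)\le U$ and, for all $q$ and $t\in\mathcal I$,
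$$y_q(t)\le\sum_{k\in N(q)}x_k(t),\qquad\qquad x_k([t,\infty))\le y_q([t,\infty))\quad\text{for }k\in N(q).\tag{2}$$
Under any strategy with bids in $\mathcal I$, the distributions of the keyword bids and effective bids satisfy (2). Hence the LP value is at least OPT.

Fix an optimal solution. For $0\le u\le v$, the *two-level strategy* $\mathcal R(u,v)$ lets each keyword $k$ independently bid $v$ with probability $x_k((u,v])$, and bid $u$ otherwise. In particular, $\mathcal R(u,u)$ is the uniform bid $u$. Rounding $u$ and $v$ down to $\mathcal I$ does not change the outcome. The effective bid on $q$ is $v$ with probability
$$z_q(u,v)=1-\prod_{k\in N(q)}\big(1-x_k((u,v])\big).$$
From (2) and the inequality $1-e^{-y}\ge\rho y$ on $[0,1]$, we get
$$\rho\,y_q((u,v])\le z_q(u,v)\le\sum_{k\in N(q)}x_k((u,v]).\tag{3}$$

The algorithm is as follows. It does not need to know $p$ or $d$.

1. Solve the LP.
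2. Compute the traffic and spend of $\mathcal R(u,v)$ for all $u\le v$ in $\mathcal I$.
3. Find the best mixture of these strategies within budget.
4. Derandomize this mixture using Lemma 1.

**Lemma 1** *A mixture of two two-level strategies that is within budget can be converted, in deterministic polynomial time and with no loss of traffic, into a mixture of two bid vectors that is within budget. Each vector uses at most two distinct bids.*

*Proof:* Process the keywords in turn. Condition each of the two current product distributions on the bid of the next keyword. This gives at most four product distributions, whose traffic and spend can be computed exactly, and the current strategy is a mixture of them. Replace it by their best mixture within budget, which again needs only two. ∎

## 4 Approximation Guarantees

**Theorem 2** *(a) Uniform bidding, and hence the algorithm, obtains traffic at least*
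$$\Big(\rho+\frac{\kappa}{(1+\sqrt{p+1})^2}\Big)\,\mathrm{IND}.$$
*(b) The algorithm obtains traffic at least $(\rho+10^{-6}d^{-2/3})\,\mathrm{OPT}$.*

We first describe the instances on which uniform bidding is nearly $\rho$-optimal. Part (a) follows quickly from this description, and we then use it for part (b).

**4.1 Slack.** Given distributions $y_q$ on $\mathcal I$, write $\langle F\rangle=\sum_q\mathbb E_{T\sim y_q}F(q,T)$. We abbreviate $c=c_q(T)$ and $P=\mathrm{price}_q(T)$. Throughout this subsection we assume, for some $0<\epsilon\le1/e$, that
$$\langle c\rangle=1,\qquad\langle cP\rangle\le U,\qquad\text{every uniform bid has profit at most }M:=\rho+\epsilon-U.\tag{4}$$

Let $H_T(b)=\langle c\,\mathbf 1[T\le b]\rangle$ and $H_P(b)=\langle c\,\mathbf 1[P\le b]\rangle$. Bidding $b$ pays at most $b$ per click, and $c_q(b)\ge c$ whenever $b\ge P$. So for $b<1$,
$$H_T(b)\le H_P(b)\le\sum_qc_q(b)\le\frac M{1-b}.\tag{5}$$
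We also have
$$\int_0^\rho H_P(b)\,db\ge\langle c(\rho-P)\rangle\ge M-\epsilon.\tag{6}$$
Since $\int_0^\rho db/(1-b)=1$, the inequalities in (5) involving $H_P$ are nearly tight on average.

Define the *slack* of $(q,T)$ to be the following sum of three nonnegative terms:
$$s=\int_0^\rho\big(c_q(b)-c\,\mathbf 1[b\ge P]\big)db+\int_0^\rho c_q(b)\frac{b-\mathrm{price}_q(b)}{1-b}\,db+c\,(P-\rho)_+.$$

**Lemma 3** *We have $\langle s\rangle\le\epsilon$ and $M\ge(e^{-1/2}-\sqrt\epsilon)^2$.*

*Proof:* Collecting terms gives
$$s=\int_0^\rho\frac{c_q(b)-\mathrm{cost}_q(b)}{1-b}\,db-c(\rho-P).$$
Summed over $q$, the integral is an average of profits of uniform bids. Hence $\langle s\rangle\le M-\rho+U=\epsilon$.

Put $a=\sqrt{\epsilon/e}$. The third term of $s$ shows that $H_P(\rho+a)\ge1-\epsilon/a$. The profit of the uniform bid $\rho+a$ is therefore at least $(1/e-a)(1-\epsilon/a)=(e^{-1/2}-\sqrt\epsilon)^2$. ∎

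Let $V_q(t)=\int_0^tc_q(b)\,db$, and let $Y=V_q(\min(T,\rho))$.

**Lemma 4** *If $t\le\min(T,\rho)$, then $V_q(t)^2\le2c_q(t)\,s$. Consequently $\langle Y\rangle\le\sqrt{2\epsilon}$.*

*Proof:* Let $P'=\min(P,t)$, $a=V_q(P')$ and $\ell=t-P'$. If $P\le t$, the landscape is constant on $[P,t]$. So in all cases $V_q(t)=a+\ell c_q(t)$, and the first two terms of $s$ give $s\ge a+c_q(t)\ell^2/2$. Since $t\le1$, we have $V_q(t)\le c_q(t)$. Thus
$$V_q(t)^2\le2aV_q(t)+\ell^2c_q(t)^2\le2c_q(t)\,s.$$
In particular $Y\le\sqrt{2cs}$, and the last claim follows from Cauchy–Schwarz. ∎

**4.2 Few positions.** Let $\psi(t)=\sqrt{1-t}-e^{-1/2}$ on $[0,\rho]$, and let $w(t)=-\frac{d}{dt}\,2\psi(t)^2=2\psi(t)/\sqrt{1-t}$. Then $0\le w\le1$, and direct integration gives
$$\int_0^\rho\frac{w(b)}{1-b}\,db=2\Big(\frac2{\sqrt e}-1\Big)=e\kappa.\tag{7}$$

*Proof of Theorem 2(a):* Let $\epsilon=\kappa/(1+\sqrt{p+1})^2$, and suppose that $\mathrm{UNI}<(\rho+\epsilon)\mathrm{IND}$. Let the $y_q$ attain IND. Scale the ctrs and the budget so that $\mathrm{IND}=1$. By (1), we can then choose the unit of money so that (4) holds.

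Suppose $c>0$ and $P<\rho$. The position prices cut $[P,\rho]$ into at most $p$ intervals $[a,a')$, on each of which $\mathrm{price}_q=a$. On such an interval,
$$\int_a^{a'}\frac{b-a}{1-b}\,db\ge\iint_{a\le x\le b\le a'}\frac{dx\,db}{\sqrt{(1-x)(1-b)}}=2\big(\psi(a)-\psi(a')\big)^2.$$
The second term of $s$ and Cauchy–Schwarz now give
$$p\,s\ge2c\,\psi(P)^2=c\int_P^\rho w(b)\,db.$$
Summing, and then using (5), (6), (7) and $0\le w\le1$, we obtain
$$p\epsilon\ge\int_0^\rho w(b)H_P(b)\,db\ge\int_0^\rho\frac{M\,w(b)}{1-b}\,db-\epsilon=e\kappa M-\epsilon.$$
By Lemma 3 and $e\kappa<1$,
$$\sqrt{(p+1)\epsilon}\ge\sqrt{e\kappa}\,(e^{-1/2}-\sqrt\epsilon)>\sqrt\kappa-\sqrt\epsilon.$$
This contradicts the choice of $\epsilon$. ∎

**4.3 Few keywords per query.** We now use the two-level strategies.

*Proof of Theorem 2(b):* Let $\epsilon=10^{-6}d^{-2/3}$ and $\Delta=30\sqrt\epsilon\le0.03$. Let $(x,y)$ be the LP solution, and suppose that the algorithm gets less than $\rho+\epsilon$ times the LP value. After scaling as above, (4) holds, and by (1) *every two-level strategy* has profit at most $M$. By Lemma 3 and the definition of $M$, we have $0.366\le M\le2/3$.

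For $b\in[0,\frac12]$, write $z_q(b)=z_q(b,b+\Delta)$ and $g(b)=(1-b)\sum_qc_q(b)$. Charging every click its full bid shows that the profit of $\mathcal R(b,b+\Delta)$ is at least $g(b)+D(b)$, where
$$D(b)=\sum_qz_q(b)\Big[(1-b-\Delta)\big(c_q(b+\Delta)-c_q(b)\big)-\Delta\,c_q(b)\Big].$$
Hence $D\le M-g$. By (5) we have $M-g\ge0$, and so by (5) and (6),
$$\int_0^{1/2}D(b)\,db\le\int_0^\rho\frac{M-g(b)}{1-b}\,db\le\epsilon.$$
Since $1-b-\Delta\ge0.47$, it follows that
$$0.47\,G-\Delta\,L\le\epsilon,\tag{8}$$
where the gain $G$ and the loss $L$ are
$$G=\sum_q\int_0^{1/2}z_q(b)\big(c_q(b+\Delta)-c_q(b)\big)db,\qquad L=\sum_q\int_0^{1/2}z_q(b)\,c_q(b)\,db.$$

*The gain is large.* We first show that many of the LP's clicks come from bids in $(\Delta,\frac12]$. If $P<\rho$, then $c\,(\min(T,\rho)-P)\le Y$. So in all cases $c(\rho-P)\le c(\rho-T)_++Y$. By (6), Lemma 4 and (5),
$$M-\epsilon-\sqrt{2\epsilon}\le\int_0^\rho H_T(b)\,db\le\tfrac12H_T(\tfrac12)+M(1-\ln2).$$
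Thus $H_T(\frac12)\ge1.386M-0.003$. By (5), $H_T(\Delta)\le1.031M$. Therefore
$$H_T(\tfrac12)-H_T(\Delta)\ge0.355M-0.003\ge\tfrac18.$$

For $T\in(\Delta,\frac12]$, the window $(b,b+\Delta]$ contains $T$ exactly when $b\in[T-\Delta,T)$, and
$$\int_{T-\Delta}^T\big(c_q(b+\Delta)-c_q(b)\big)db\ge\Delta c-Y.$$
The lower bound in (3) and Lemma 4 now give
$$G\ge\rho\big(\Delta/8-\sqrt{2\epsilon}\big)\ge0.049\,\Delta.$$

*The loss is small.* Fix $q$, and put $\bar c_q=c_q(\frac12)$ and $r=1/300$. If $V_q(\frac12)\le r\bar c_q$, then $q$ contributes at most $r\bar c_q$ to $L$. Otherwise choose $t<\frac12$ with $V_q(t)=r\bar c_q$. The range $b\le t$ contributes at most $r\bar c_q$. By (3) and (2), the range $b>t$ contributes at most
$$\bar c_q\sum_{k\in N(q)}\int_t^\infty x_k((b,b+\Delta])\,db\le\bar c_q\,\Delta\sum_{k\in N(q)}x_k((t,\infty))\le\bar c_q\,\Delta\,d\;y_q((t,\infty)).$$
Whenever $T>t$, Lemma 4 gives $s\ge r^2\bar c_q/2$. Hence $\bar c_q\,y_q((t,\infty))\le2\,\mathbb E_{T\sim y_q}[s]/r^2$. Finally, $\sum_q\bar c_q\le2M\le4/3$ by (5). Summing over $q$,
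$$L\le\frac{4r}3+\frac{2\Delta d\epsilon}{r^2}=\frac1{225}+0.0054<0.01.$$

The left side of (8) is therefore at least $0.013\Delta=0.39\sqrt\epsilon$. This exceeds $\epsilon$, a contradiction. ∎

## 5 Hardness

We now show that Theorem 2 is tight up to constants. Our reductions produce a gap in the value OPT, so they rule out estimating the optimum as well as finding a good strategy.

**5.1 Separable and blended systems.** An *$m$-system* consists of a keyword set $K$ and $m$ lists $Q_1,\dots,Q_m$ of equal length, whose members are nonempty subsets of $K$. Its *width* is the size of the largest member. For $S\subseteq K$, let $\mathrm{cov}_j(S)$ be the fraction of the members of $Q_j$ that meet $S$. We call the system

- *$\epsilon$-separable* if there is a map $\phi:K\to\{0,\dots,m\}$ such that, for each $j$, at least a $1-\epsilon$ fraction of the sets $A\in Q_j$ have $\max_{k\in A}\phi(k)=j$;
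- *$\epsilon$-blended* if $|\mathrm{cov}_i(S)-\mathrm{cov}_j(S)|\le\epsilon$ for all $S$, $i$ and $j$.

The next two lemmas are proved in Appendix A. Only the second uses Unique Games.

**Lemma 5** *For every $m$ and $\epsilon>0$, it is NP-hard to distinguish $\epsilon$-separable $m$-systems from $\epsilon$-blended ones.*

**Lemma 6** *If $\epsilon=2/h$ for a positive integer $h$, this remains true for systems of width at most $7mh$.*

To turn a system into a bidding instance, fix a list of *base landscapes*, target bids $b_1\le\dots\le b_m$, and an index $j(i)$ for each base landscape $i$. Let $C^*$ and $U^*$ be the total clicks and cost from bidding $b_{j(i)}$ on each $i$. Let $\bar C$ and $\bar U$ be the totals from winning every top position.

The *composed instance* has a query with landscape $i$ and keyword set $A$ for every $i$ and every $A\in Q_{j(i)}$. We report its traffic, spend and budget divided by the common length of the lists.

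**Lemma 7** *If the system is $\epsilon$-separable, some bid vector has traffic at least $C^*-\epsilon\bar C$ and spend at most $U^*+\epsilon\bar U$. If it is $\epsilon$-blended, then the traffic and spend of any strategy are within $\epsilon\bar C$ and $\epsilon\bar U$, respectively, of those of some uniform strategy on the base landscapes.*

*Proof:* In the first case, bid $b_{\phi(k)}$ on keyword $k$, where $b_0=0$. At least a $1-\epsilon$ fraction of the copies of each landscape receive its target bid.

In the second case, let $B_j$ be the effective bid that the strategy places on a random member of $Q_j$. Then
$$\Pr[B_j\ge t]=\mathbb E\,\mathrm{cov}_j(\{k:\mathbf a_k\ge t\}),$$
which is within $\epsilon$ of $\Pr[B_1\ge t]$. Each click or cost function is a nonnegative combination of indicators $\mathbf 1[b\ge t]$, with coefficients that sum to its maximum. So the uniform strategy that bids $B_1$ has the required property. ∎

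**5.2 Matching the algorithm.** Our base landscapes adapt the tight example of [8]. We delete some positions so that $\ell$ target bids suffice, at an error of only $O(1/\ell^2)$.

**Theorem 8** *(a) For every $\delta>0$, it is NP-hard to approximate BUDGET OPTIMIZATION within $1-1/e+\delta$.*

*(b) There is an absolute constant $C$ such that, for all $p$ and $d$, no polynomial-time algorithm achieves $1-1/e+C(1/p+d^{-2/3})$ on instances with parameters $p$ and $d$, unless P = NP.*

*Proof:* Fix $p\ge2$ and $\ell\ge1$. Let $n=\lceil p/e\rceil$ and $t_i=\max(0,1-n/i)$ for $1\le i\le p$. Divide the indices into the block $\{1,\dots,n\}$ and at most $\ell$ further consecutive blocks, each of size at most $\lceil p/\ell\rceil$.

Base landscape $i$ has one position priced $t_i$, and one priced $t_j$ for every $j$ in a later block. All ctrs are $1$. Its target bid is the largest $t_j$ in its own block, and this bid buys one click at price $t_i$. Thus we need $m\le\ell+1$ targets, we have $C^*=\bar C=p$ and $\bar U\le p$, and
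$$U^*+n=p-n\sum_{i=n+1}^p\frac1i\le p-n\ln\frac pn+1\le\rho p+2.$$
The last step holds because $x\ln(p/x)$ is $1$-Lipschitz on $[p/e,p]$.

Any uniform bid is equivalent to some $t_j$ with $j\ge n$, and it buys $j$ clicks. It pays $t_j$ for each of them, except that it saves $t_j-t_i\le(j-i)/n$ on each $i\le j$ in the block of $j$. Nothing is saved in the first block. In any other block the savings total at most $(p/\ell)^2/n\le ep/\ell^2$. Since $j(1-t_j)=n$, every uniform strategy has profit at most $n+ep/\ell^2$.

Give the composed instance the budget $U^*+\epsilon p$, and apply Lemma 7. In the separable case, $\mathrm{OPT}\ge(1-\epsilon)p$. In the blended case every strategy has profit at most $n+ep/\ell^2+2\epsilon p$, and so
$$\mathrm{OPT}\le p\Big(\rho+\frac2p+\frac e{\ell^2}+3\epsilon\Big).$$

For (a), take $p$ and $\ell$ large and $\epsilon$ small, and use Lemma 5. For (b), use Lemma 6 with $\ell=\lfloor d^{1/3}\rfloor$ and $h=\lfloor d/(7\ell+7)\rfloor$. The width is then at most $d$, and both $1/\ell^2$ and $\epsilon=2/h$ are $O(d^{-2/3})$. Small values of $p$ or $d$ are covered by enlarging $C$. ∎

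**5.3 Arbitrary classes of landscapes.** For a set $\mathcal L$ of landscapes, let $\rho(\mathcal L)$ be the infimum of UNI/IND over instances with $\mathrm{IND}>0$ whose landscapes all lie in $\mathcal L$. Here a landscape may also carry a weight that multiplies its clicks in the traffic.

**Theorem 9** *On instances with landscapes in $\mathcal L$, the best uniform strategy is $\rho(\mathcal L)$-optimal. For every $\delta>0$, it is NP-hard to approximate these instances within $\rho(\mathcal L)+\delta$.*

*Proof:* The first claim holds because $\mathrm{OPT}\le\mathrm{IND}$.

For the second, fix an instance with $\mathrm{UNI}<(\rho(\mathcal L)+\delta/2)\mathrm{IND}$. The value IND is attained by bid distributions with rational probabilities. Replicate the queries, and multiply the budget, by a common denominator. This preserves the ratio, and IND is now attained by one deterministic bid per query.

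Use these queries as base landscapes and these bids as targets, so that $C^*=\mathrm{IND}$ and $U^*\le U$. Give the composed instance the budget $U+\epsilon\bar U$. Lemma 7 applies equally to weighted clicks. In the separable case the optimum is at least $\mathrm{IND}-\epsilon\bar C$.

By mixing with the zero bid, a uniform strategy that spends at most $U+2\epsilon\bar U$ has traffic at most $(1+2\epsilon\bar U/U)\mathrm{UNI}$. So in the blended case the optimum is at most $(1+2\epsilon\bar U/U)\mathrm{UNI}+\epsilon\bar C$. Take $\epsilon$ small and apply Lemma 5. ∎

## 6 Extensions and Concluding Remarks

Theorem 9 reduces the approximability of a class of auctions to a calculation that involves no graph. We carry out this calculation for two classes, with proofs in Appendix B.

**Theorem 10** *For landscapes with at most $p$ positions, $\rho(\mathcal L)=1-1/e+\kappa/p+O(p^{-3/2})$.*

**Theorem 11** *For landscapes with click weights in $[1,R]$, where $R\ge2$ is rational, $\rho(\mathcal L)=1/R$.*

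In particular, the WEIGHTED KEYWORD BIDDING problem of [8], which was shown there to be $(1-1/e)$-hard, has no constant-factor approximation unless P = NP.

We have made no attempt to optimize the constants in front of $d^{-2/3}$, and the exact threshold for a given small $d$ remains open. Our analysis for bounded $d$ and our reductions assume that a query takes the highest of its keywords' bids. Other resolution rules may lead to different thresholds.

## References

[1] G. Aggarwal et al. Auto-bidding and auctions in online advertising: a survey. arXiv:2408.07685, 2024.

[2] S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.

[3] M. Bateni, J. Feldman, V. Mirrokni and S. C. Wong. Multiplicative bidding in online advertising. *EC*, 2014.

[4] P. Briest. Uniform budgets and the envy-free pricing problem. *ICALP*, 2008.

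[5] E. Even-Dar, Y. Mansour, V. Mirrokni, S. Muthukrishnan and U. Nadav. Bid optimization for broad match ad auctions. *WWW*, 2009.

[6] P. Chalermsook, B. Laekhanukit and D. Nanongkai. Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses. *FOCS*, 2013.

[7] V. Feldman. Optimal hardness results for maximizing agreements with monomials. *CCC*, 2006.

[8] J. Feldman, S. Muthukrishnan, M. Pál and C. Stein. Budget optimization in search-based advertising auctions. *EC*, 2007. arXiv:cs/0612052.

[9] V. Feldman, V. Guruswami, P. Raghavendra and Y. Wu. Agnostic learning of monomials by halfspaces is hard. *FOCS*, 2009. arXiv:1012.0729.

[10] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.

[11] S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\epsilon$. *JCSS*, 2008.

[12] S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.*, 2007.

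[13] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[14] E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.*, 2010.

[15] S. Muthukrishnan, M. Pál and Z. Svitkina. Stochastic models for budget optimization in search-based advertising. arXiv:cs/0612072.

[16] R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.

[17] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.

[18] E. Mossel. Gaussian bounds for noise correlation of functions. *GAFA*, 2010.

[19] V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. *STOC*, 2013.

## A Constructing Hard Systems

We describe each $Q_j$ as a distribution over sets. In both reductions the probabilities have a common denominator of polynomial size, so the distributions can be written out as lists of equal length.

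**A.1 Proof of Lemma 5.** A Label Cover instance is a bipartite graph with a nonempty set of allowed label pairs on each edge. For every $\delta>0$ there is an alphabet $\Sigma$ for which the following is NP-hard [2, 16]: distinguish instances in which some labeling satisfies all edges from those in which every labeling satisfies at most a $\delta$ fraction.

Assume $\epsilon\le1$. Let $J=m\lceil3/\epsilon\rceil$, let $\eta\le\epsilon/J$ be the reciprocal of an integer, and take $\delta=\eta^7/8$. After adding unused labels, we may assume that $\eta|\Sigma|$ is an integer.

*One layer.* There is a keyword for each edge and each allowed pair on that edge. We use three kinds of random sets of keywords.

- A *target* consists of all keywords of a random edge.
- A *probe* picks a random endpoint $v$ of a random edge and a random label. It consists of all keywords that give $v$ this label.
- A *guard* is the union of $\eta|\Sigma|$ independent probes.

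For a keyword set $S$, let $\beta(S)$ and $\alpha(S)$ be the probabilities that it meets a target and a guard, respectively. Let $\Lambda(v)$ be the set of labels that members of $S$ give to $v$. Let $\mu$ be the mean of $|\Lambda(v)|$ over a random endpoint of a random edge. Then
$$1-e^{-\eta\mu}\le\alpha(S)=1-(1-\mu/|\Sigma|)^{\eta|\Sigma|}\le\eta\mu.$$

If some labeling satisfies all edges, the set $S^*$ of keywords that agree with it has $\beta(S^*)=1$ and $\alpha(S^*)\le\eta$.

In the other case we claim that
$$\alpha(S)\ge\beta(S)-\eta\quad\text{for every }S.\tag{9}$$
If this fails, then $\beta(S)>\eta$ and $\alpha(S)<1-\eta$, and the latter forces $\mu\le\eta^{-2}$. By Markov's inequality, at most an $\eta/2$ fraction of the edges $uv$ have $|\Lambda(u)|+|\Lambda(v)|>4\eta^{-3}$. So more than an $\eta/2$ fraction have a keyword in $S$ and satisfy $|\Lambda(u)||\Lambda(v)|\le4\eta^{-6}$. Label each vertex by a random member of its set $\Lambda$. In expectation this satisfies more than a $\delta$ fraction of the edges, a contradiction.

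*Interleaving the layers.* Take $J$ disjoint copies of the keywords. A *layer-$i$ set* is the union of a target in copy $i$ and one guard in each copy $l>i$, all chosen independently. A member of $Q_j$ is a layer-$i$ set, for a uniformly random $i\equiv j\pmod m$.

In the satisfiable case, let $\phi=j$ on $S^*$ in every copy $i\equiv j\pmod m$, and let $\phi=0$ elsewhere. A member of $Q_j$ always contains a keyword of value $j$. It contains another nonzero value with probability at most $J\eta\le\epsilon$. So the system is $\epsilon$-separable.

In the other case, fix $S$, and let $\alpha_i,\beta_i$ be the two probabilities for its part in copy $i$. The probability $\gamma_i$ that a layer-$i$ set meets $S$ satisfies
$$1-\gamma_i=(1-\beta_i)\prod_{l>i}(1-\alpha_l)\le(1-\beta_{i+1}+\eta)\prod_{l>i+1}(1-\alpha_l)\le1-\gamma_{i+1}+\eta,$$
by (9). So the increases in the sequence $\gamma_1,\dots,\gamma_J$ total at most $J\eta\le1$, and its decreases total at most $2$. Comparing terms within each run of $m$ consecutive layers gives
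$$|\mathrm{cov}_j(S)-\mathrm{cov}_{j'}(S)|\le\frac mJ\sum_{i<J}|\gamma_{i+1}-\gamma_i|\le\frac{3m}J\le\epsilon.\qquad∎$$

**A.2 Proof of Lemma 6.** Let $d=7mh$ and $\Omega=\{0,\dots,m\}$.

*Distributions with equal pair marginals.* We construct distributions $\mathcal D_1,\dots,\mathcal D_m$ on $\Omega^d$. To sample from $\mathcal D_j$, first choose counts $n_1,\dots,n_m$ as follows.

- With probability $h/(h+2)$, set $n_j=1$ and all other counts to $0$.
- Otherwise draw $Z$ uniformly from $\{1,2\}$, and choose the counts independently given $Z$. For $l\ne j$, take $n_l\in\{0,5h+1\}$ with mean $2hZ$. Take $n_j\in\{0,6h+1\}$ with mean $5h(Z-1)$.

The counts sum to at most $d$. Take $n_l$ copies of each symbol $l$, pad with zeros, and order the $d$ symbols uniformly at random.

In the second branch, $\mathbb E\,n_l(n_l-1)=15h^2$ for every $l$, and $\mathbb E\,n_ln_{l'}=10h^2$ for all $l\ne l'$. Both identities include the index $j$. In the first branch these products vanish. Over both branches, $\mathbb E\,n_l=6h/(h+2)$ for every $l$.

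These moments determine the joint law of any two coordinates. Hence *all the $\mathcal D_j$ have the same pair marginals*. Each coordinate has the same law $\nu$, which has full support. Under $\mathcal D_j$, the largest symbol is $j$ with probability at least $1-2/(h+2)$.

*Analytic facts.* For functions on $(\Omega^R,\nu^R)$, let $E_r$ average over coordinate $r$. Put $L_rf=f-E_rf$ and $\mathrm{Inf}_r(f)=\mathbb E(L_rf)^2$. Let $T_\sigma$ be the noise operator that keeps each coordinate with probability $\sigma\in(0,1)$ and otherwise resamples it. Put $\theta=1-\sigma^2$. We use three standard facts [13, Chapters 8 and 10]:

- $T_\sigma$ commutes with $L_r$, and $T_\sigma T_\sigma=T_{\sigma^2}$.
- If $f$ takes values in $[0,1]$, then $\sum_r\mathrm{Inf}_r(T_\sigma f)\le1/\theta$.
- (Hypercontractivity.) There is $\gamma\in(0,1]$, depending only on $\nu$ and $\sigma$, such that $\|T_\sigma f\|_{2+\gamma}\le\|f\|_2$ for all $R$ and $f$.

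Let $X$ be a $d\times R$ matrix with rows $X_1,\dots,X_d$. We write $\mathbb E_j$ for expectation when its columns are independent samples from $\mathcal D_j$. The following claim is an instance of the invariance principle [14, 18], and we include its short proof.

**Claim 1** *Let $g:\Omega^R\to[0,1]$ satisfy $\mathrm{Inf}_r(T_\sigma g)\le\tau$ for all $r$, and let $F=T_{\sigma^2}g$. Then for all $j$ and $j'$,*
$$\Big|\mathbb E_j\prod_iF(X_i)-\mathbb E_{j'}\prod_iF(X_i)\Big|\le2^{d+1}\tau^{\gamma/2}/\theta.$$

*Proof:* Switch the columns from $\mathcal D_j$ to $\mathcal D_{j'}$ one at a time. Throughout this process, each row has law $\nu^R$.

When switching column $r$, expand $\prod_i(E_rF+L_rF)(X_i)$. A term with at most two factors $L_rF$ depends on at most two entries of that column, so its expectation does not change. In any other term all factors are bounded by $1$ in absolute value. By Hölder's inequality and hypercontractivity, its expectation has absolute value at most
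$$\mathbb E|L_rF|^3\le\mathbb E|T_\sigma L_rT_\sigma g|^{2+\gamma}\le\mathrm{Inf}_r(T_\sigma g)^{1+\gamma/2}.$$
There are at most $2^d$ such terms before the switch and $2^d$ after it. Summing over $r$ proves the claim. ∎

*The reduction.* A Unique Games instance is a bipartite graph with a permutation $\pi_{vw}$ of $[R]$ on each edge $vw$, where $v$ is the left endpoint. A labeling $\Lambda$ satisfies this edge if $\pi_{vw}(\Lambda(w))=\Lambda(v)$. For every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish instances where a $1-\zeta$ fraction of the edges can be satisfied from those where at most a $\zeta$ fraction can. This was conjectured in [10] and proved in [17]. By [11], the graph may be taken to be left-regular.

Choose a rational $\sigma$ with $2d\theta\le\frac2h-\frac2{h+2}$. Next choose $\tau$ so that the bound in Claim 1 is at most $\epsilon/2$. Finally choose $\zeta<\min(\theta,\epsilon\tau^2\theta/8)$.

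The keywords are the pairs $(w,x)$, where $w$ is a right vertex and $x\in\Omega^R$. For a permutation $\pi$, write $(x\circ\pi)_r=x_{\pi(r)}$. A member of $Q_j$ is sampled as follows.

1. Pick a random left vertex $v$ and $d$ independent random edges $vw_1,\dots,vw_d$.
2. Draw $X$ with independent columns from $\mathcal D_j$.
3. Resample each entry of $X$ from $\nu$ independently with probability $\theta$, obtaining $X'$.
4. Output the set $\{(w_i,X'_i\circ\pi_{vw_i}):1\le i\le d\}$.

The width of this system is at most $d$.

Suppose $\Lambda$ satisfies a $1-\zeta$ fraction of the edges, and set $\phi(w,x)=x_{\Lambda(w)}$. Except with probability $d\zeta+d\theta$, the values of $\phi$ on the sampled set are exactly the entries of column $\Lambda(v)$ of $X$. Their maximum is therefore $j$ with probability at least $1-\frac2{h+2}-2d\theta\ge1-\epsilon$. So the system is $\epsilon$-separable.

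Conversely, suppose that $|\mathrm{cov}_j(S)-\mathrm{cov}_{j'}(S)|>\epsilon$ for some $S$, $j$ and $j'$. Let $f_w(x)=\mathbf 1[(w,x)\notin S]$. Let $g_v(x)$ be the average of $f_w(x\circ\pi_{vw})$ over the edges $vw$ at $v$. Then
$$1-\mathrm{cov}_j(S)=\mathbb E_v\,\mathbb E_j\prod_iT_{\sigma^2}g_v(X_i).$$
By Claim 1, at least an $\epsilon/2$ fraction of the left vertices $v$ have a coordinate $r_v$ with $\mathrm{Inf}_{r_v}(T_\sigma g_v)>\tau$. Influences are convex and at most $1$. So for at least a $\tau/2$ fraction of the edges $vw$ at such a vertex, coordinate $\pi_{vw}^{-1}(r_v)$ has influence at least $\tau/2$ on $T_\sigma f_w$.

Each $w$ has at most $2/(\tau\theta)$ coordinates of such influence. Label $w$ by a random one of them, if there is any, and label $v$ by $r_v$. In expectation this satisfies at least an $\epsilon\tau^2\theta/8>\zeta$ fraction of the edges. Thus instances of value at most $\zeta$ yield $\epsilon$-blended systems. ∎

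## B Two Classes of Landscapes

*Proof of Theorem 10:* The lower bound is Theorem 2(a). For the upper bound, let $p$ be large. We first use a continuum of queries.

For $t\in[0,\rho]$ and $u\in[0,1)$, a query of type $(t,u)$ has $p$ positions, all with ctr $1$. Their prices are $t$ and the numbers $t_1,\dots,t_{p-1}$ defined by
$$\psi(t_i)=\psi(t)-(i-u)\ell,\qquad\text{where }\ell=\psi(t)/(p-1).$$
Fix $b\in[t,\rho]$, and let $u$ be uniformly random. The gap $r=\psi(\mathrm{price}(b))-\psi(b)$ is at most the distance from $\psi(b)$ to the next point of a randomly shifted grid of spacing $\ell$. So $\mathbb E\,r\le\ell/2$ and $r\le\ell$. Since $b-\mathrm{price}(b)=2r\sqrt{1-b}+r^2$,
$$\mathbb E_u[b-\mathrm{price}(b)]\le\sqrt{1-b}\;\psi(t)/p+O(p^{-2}).\tag{10}$$

Let $H_0(b)=e^{-1}/(1-b)$. This is a distribution function on $[0,\rho]$ with an atom at $0$. Define
$$\xi(b)=\sqrt{1-b}\int_{[0,b]}\psi\,dH_0,\qquad H(b)=\frac{e^{-1}-\xi(b)/p}{1-b}.$$
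The function $\xi$ is smooth on $[0,\rho]$. So for large $p$, $H$ is the distribution function of a positive measure within $O(1/p)$ of $dH_0$ in total variation. Its total mass is $C=1-O(1/p)$. Give the types the measure $dH(t)\,du$.

By (10), a uniform bid $b\le\rho$ has profit at most
$$(1-b)H(b)+\xi(b)/p+O(p^{-2})=e^{-1}+O(p^{-2}),$$
and larger bids act like $\rho$. Bidding $t$ on each type $(t,u)$ buys $C$ clicks at cost
$$U=\rho C-\int_0^\rho H(b)\,db=\rho C-\frac1e+\frac1p\int_0^\rho\frac{\xi(b)}{1-b}\,db.$$
By Fubini's theorem and (7), the last integral equals $\int2\psi^2\,dH_0=\int_0^\rho w(b)H_0(b)\,db=\kappa$. With budget $U$, we therefore have $\mathrm{IND}=C$ and $\mathrm{UNI}\le\rho C+\kappa/p+O(p^{-2})$.

To obtain a finite instance, round all prices up to multiples of $p^{-2}$, and add $p^{-2}$ to the budget. Uniform bids may now be taken to be such multiples. Each wins the same positions as before at no lower price, so the profit bound persists. Only finitely many landscapes remain. Approximating their masses and the budget by rationals, and clearing denominators, gives $\rho(\mathcal L)\le\rho+\kappa/p+O(p^{-2})$. ∎

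*Proof of Theorem 11:* For the upper bound, take two queries, each with a single position priced $1$. One has weight $R$ and ctr $\delta$. The other has weight $1$ and ctr $1$. With budget $\delta$, we have $\mathrm{IND}=R\delta$ and $\mathrm{UNI}=\delta(1+R\delta)/(1+\delta)$. The ratio tends to $1/R$ as $\delta\to0$.

For the lower bound, let the distributions $y_q$ attain IND, and fix any unit of money. For a query of weight $\omega\in[1,R]$, with $c$ and $P$ as in Section 4.1, we claim that
$$\int_0^1c_q(b)(\omega-b)\,db\ge c\int_{\min(P,1)}^1(\omega-b)\,db\ge c\Big(\frac\omega R-P\Big).$$
The first inequality holds because the integrand is nonnegative and $c_q(b)\ge c$ for $b\ge P$. The second is trivial if $P\ge1$. Otherwise it is linear in $\omega$, so it suffices to check the endpoints. For $\omega=1$ it follows from $(1-P)^2/2\ge1/2-P$ and $R\ge2$. For $\omega=R$ it holds because $R-b\ge1$.

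Summing over the queries shows that some uniform bid has weighted profit at least $\mathrm{IND}/R-U$. This holds for every unit of money, so (1) gives $\mathrm{UNI}\ge\mathrm{IND}/R$. ∎
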